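\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathsf M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The noncommutative Muckenhoupt theorem]
{On the sharp dependence on the dimension in the noncommutative Muckenhoupt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the noncommutative Hardy--Littlewood maximal inequality for a $d\times d$ matrix $A_p$ weight with the constant
$c_p\,d^{1/(p+1)}[w]_{A_p}^{1/(p-1)}$, and we show that the power of $d$ is best possible. The weights that show this satisfy the dual maximal
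inequality uniformly in $d$. Hence neither Muckenhoupt's theorem nor the duality of weighted maximal inequalities, on which extrapolation rests,
holds in this setting with dimension-free bounds. This answers a question of Hong and Yin.
\end{abstract}

\maketitle

\section{Introduction}
Let $1<p<\infty$ and let $|a|_p$ be the Schatten norm of a matrix $a$. For a function $f$ on $\R$ with values in the $d\times d$ matrices, set
$$\tau(f)=\int_\R\tr f(x)\,dx,\qquad \|f\|_p=\Big(\int_\R|f(x)|_p^p\,dx\Big)^{1/p}.$$
A weight is an a.e. positive definite function $w$ such that $w$ and the dual weight $w'=w^{1-p'}$ are locally integrable. The space $L_p(w)$ has the norm
$$\|f\|_{p,w}=\|w^{\frac1{2p}}fw^{\frac1{2p}}\|_p,$$
and its dual under the pairing $\tau(fg)$ is $L_{p'}(w')$.

Given an interval $I$, write $f_I=\frac1{|I|}\int_If$ and $A_If=f_I\chi_I$. Matrices have no pointwise supremum, so maximal inequalities are stated in terms of majorants.
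We call $F$ a \emph{majorant} of a family of positive functions $\{a_j\}$ if, for every $j$, $F\ge a_j$ a.e. in the order of Hermitian matrices.
Denote by $\M_p(w)$ the least constant such that, for every $f\ge0$ in $L_p(w)$, the family $\{A_If\}_I$ has a majorant $F$ with
\begin{equation}\label{max}
\|F\|_{p,w}\le \M_p(w)\|f\|_{p,w}.
\end{equation}
Up to a factor of $4$, this is the norm of $f\mapsto(A_If)_I$ from $L_p(w)$ to the weighted version of the Pisier--Junge space $L_p(\ell_\infty)$.
An obvious necessary condition for (\ref{max}) is
$$[w]_{A_p}=\sup_I\|A_I\|_{L_p(w)\to L_p(w)}^p<\infty.$$
This is Volberg's $A_p$ condition \cite{V} for the norms $a\mapsto|w(x)^{\frac1{2p}}aw(x)^{\frac1{2p}}|_p$. By duality, $[w']_{A_{p'}}^{1/p'}=[w]_{A_p}^{1/p}$.

For $d=1$ the condition is sufficient by Muckenhoupt's theorem \cite{Mu}, and Buckley \cite{B} found the sharp bound $\M_p(w)\le c_p[w]_{A_p}^{1/(p-1)}$.
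For $w=1$, Mei \cite{M} deduced (\ref{max}), uniformly in $d$, from Junge's version of Doob's inequality \cite{J}. Weights that commute with all the
functions were treated by Ga{\l}\c{a}zka--Jiao--Os\c{e}kowski--Wu \cite{GJOW}. The case of a general matrix weight is a recent result of Hong--Yin \cite{HY}.

\vskip 2mm
\noindent
{\bf Theorem A} (\cite[Theorem 1.1]{HY}){\bf .} Let $1<p<\infty$. The least constant $\mathcal W_{p,d}$ such that
$$\M_p(w)\le \mathcal W_{p,d}\,[w]_{A_p}^{\frac1{p-1}}$$
for all $d\times d$ weights satisfies
$$\mathcal W_{p,d}\le d^{\frac1p+(1+p')|\frac1p-\frac12|}\,\mathcal G_{p,d^2}.$$
Here $\mathcal G_{p,d^2}$ is the constant in Goldberg's maximal inequality \cite{G,IM} for weights of size $d^2$.
\vskip 2mm

It follows that a maximal inequality implies the one for the dual weight:
\begin{equation}\label{sym}
\M_{p'}(w')\le\gamma\big(\M_p(w)\big),\qquad\text{where }\gamma(t)=c_p\mathcal W_{p',d}\,t^p.
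\end{equation}
Hong and Yin proved an abstract Rubio de Francia extrapolation theorem for finite von Neumann algebras, in which a duality of the form (\ref{sym}) is a hypothesis.
In \cite[Section 6.1, question (1)]{HY} they ask for the sharp order of $\gamma$ in $d$, and whether $\gamma$ can be taken independent of $d$. As they point out, a positive
answer would give a weighted theory and an extrapolation theory in infinite dimensions.

The known results on vector-valued functions do not indicate what to expect. On the one hand, the bounds for the matrix Carleson embedding and for the matrix weighted Hilbert transform grow with the dimension
\cite{NPTV,GPTV}. On the other hand, sparse operators satisfy dimension-free bounds with operator $A_2$ weights \cite{LP}, and a theory of function spaces with operator $A_p$ weights
is available \cite{HLYY}.

We show that the dependence on $d$ is polynomial, and we find the exponent.

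\begin{theorem}\label{main} Let $1<p<\infty$ and $d\ge1$. There are constants $c_p,C_p>0$, depending only on $p$, with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For every $d\times d$ weight $w$,
$$\M_p(w)\le C_p\,d^{\frac1{p+1}}\,[w]_{A_p}^{\frac1{p-1}}.$$
\item For every $0<\e\le1/4$ there is a $d\times d$ weight $w$ such that
$$[w]_{A_p}^{1/p}+\M_{p'}(w')\le C_p\,\e^{-6}\qquad\text{and}\qquad \M_p(w)\ge c_p\,d^{\frac1{p+1}-2\e}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
Neither exponent in (i) can be lowered. For the power of $[w]_{A_p}$ this is already so when $d=1$. For the power of $d$ it follows from (ii), even if one allows an arbitrary
dependence on $[w]_{A_p}$. When $p=2$, part (i) replaces the factor $d^{1/2}\mathcal G_{2,d^2}$ of Theorem A by $d^{1/3}$.
\end{remark}

Apply Theorem \ref{main} to both $p$ and $p'$, first with $\e=1/(4\log({\rm e}d))$ and then with a small fixed $\e$. This gives the answer to the question above.

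\begin{cor}\label{cor} Let $1<p<\infty$, and let $\kappa_{p,d}$ be the least constant such that (\ref{sym}) holds with $\gamma(t)=\kappa_{p,d}t^p$ for all $d\times d$ weights.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item We have
$$\frac{c_p\,d^{\frac1{p+1}}}{\log^{6p'}({\rm e}d)}\le\mathcal W_{p,d}\le C_p\,d^{\frac1{p+1}},\qquad
\frac{c_p\,d^{\frac1{p'+1}}}{\log^{6p}({\rm e}d)}\le\kappa_{p,d}\le C_p\,d^{\frac1{p'+1}}.$$
\item There is no increasing function $\gamma$, independent of $d$, such that $\M_{p'}(w')\le\gamma(\M_p(w))$ for all matrix weights. The same is true for the inequality
$\M_p(w)\le\gamma([w]_{A_p})$.
\end{enumerate}
\end{cor}

\begin{remark}
The proof of Theorem \ref{main}(i) reduces the problem to sparse families of intervals, as in Lerner's proof of the $A_2$ theorem \cite{L}. The new point is a domination in the matrix order with a free parameter:
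if the family is allowed to be $\Lambda$ times less sparse, then the error term, which carries all the dependence on $d$, becomes $\Lambda$ times smaller.
The resulting bound is $\Lambda^{1/p}+d/\Lambda$, and this explains the exponent $\frac1{p+1}$.
\end{remark}

Section 2 contains the sparse bound. The two parts of Theorem \ref{main} are proved in Section 3. In Section 4 we give a consequence for martingales and comment on the logarithms in Corollary \ref{cor}.

From now on $q=p'$. The notation $A\lesssim B$ means that $A\le cB$ with $c$ depending only on $p$.

\section{A sparse bound in the matrix order}
\subsection{A stopping time controlled by the determinant}
Let $\mathscr D(Q_0)$ be the set of dyadic subintervals of an interval $Q_0$. A family $\mathcal S\subset\mathscr D(Q_0)$ is $\Lambda$-Carleson (equivalently, $1/\Lambda$-sparse) if
$$\sum_{S\in\mathcal S,\,S\subset Q}|S|\le\Lambda|Q|\qquad(Q\in\mathscr D(Q_0)).$$
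The concavity of $\log\det$ was used by Treil--Volberg \cite{TV} to obtain Carleson estimates for matrix weights. We apply it to the function, after a regularization that removes the dimension from the estimate.

\begin{lemma}\label{sparse}
Let $f\ge0$ be integrable on $Q_0$, let $\Lambda\ge1$, and let a positive definite matrix $Y_Q$ be given for each $Q\in\mathscr D(Q_0)$. Then there are a $2$-Carleson family $\mathcal P$ and a
$27\Lambda$-Carleson family $\mathcal S$ in $\mathscr D(Q_0)$ such that for every $Q\in\mathscr D(Q_0)$ one can find $S\in\mathcal S$ and $P\in\mathcal P$ with $Q\subset S\subset P$ and
\begin{equation}\label{dom}
f_Q\le 2f_S+\frac{\tr(Y_Pf_P)}{\Lambda}\,Y_P^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We build $\mathcal P$ recursively, starting from $Q_0$. The children of $P\in\mathcal P$ are the maximal dyadic $Q\subset P$ with $\tr(Y_Pf_Q)>2\tr(Y_Pf_P)$.
Their total length is at most $|P|/2$, so $\mathcal P$ is $2$-Carleson. Let $\mathcal C(P)$ be the set of dyadic $Q\subset P$ that are not contained in a child of $P$. These sets partition $\mathscr D(Q_0)$.

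Fix $P\in\mathcal P$. If $f_P=0$, put $\mathcal S_P=\{P\}$; then (\ref{dom}) is trivial on $\mathcal C(P)$. Otherwise, let $X$ be the last term in (\ref{dom}). We have $X>0$ and
\begin{equation}\label{trace}
\tr(X^{-1}f_Q)\le2\Lambda\qquad(Q\in\mathcal C(P)).
\end{equation}
We build $\mathcal S_P$ recursively, starting from $P$. The children of $S\in\mathcal S_P$ are the maximal $Q\in\mathcal C(P)$, $Q\subset S$, for which the inequality
$$f_Q+X\le2(f_S+X)$$
fails. If $Q\in\mathcal C(P)$, then (\ref{dom}) holds with the smallest $S\in\mathcal S_P$ containing $Q$.

It remains to estimate the Carleson constant of $\mathcal S=\bigcup_P\mathcal S_P$. For $a\ge0$ set
$$\Phi(a)=\log\det(a+X)-\log\det X,\qquad\text{so that}\quad 0\le\Phi(a)\le\tr(X^{-1}a).$$
If $a,b\ge0$ and $\lambda_j$ are the eigenvalues of $(b+X)^{-1/2}(a+X)(b+X)^{-1/2}$, then
\begin{equation}\label{breg}
\Phi(b)-\Phi(a)+\tr\big((b+X)^{-1}(a-b)\big)=\sum_j(\lambda_j-1-\log\lambda_j).
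\end{equation}
The right-hand side is non-negative. If $a+X\le2(b+X)$ fails, then some $\lambda_j$ exceeds $2$, and the right-hand side is at least $1-\log2>1/4$.

Let $S\in\mathcal S_P$. In (\ref{breg}) take $b=f_S$, take $a=f_{S'}$ on each child $S'$ of $S$, and take $a=f(x)$ on the rest of $S$. After integration over $S$ the linear term vanishes. Since $\Phi\ge0$, we get
$$\frac14\sum_{S'}|S'|\le|S|\Phi(f_S)-\sum_{S'}|S'|\Phi(f_{S'}).$$
Summing this over $S$ and its descendants and using (\ref{trace}) yields
$$\sum_{S'\in\mathcal S_P,\,S'\subset S}|S'|\le|S|+4|S|\Phi(f_S)\le9\Lambda|S|.$$
Thus each $\mathcal S_P$ is $9\Lambda$-Carleson. Finally, let $Q\in\mathcal C(P)$. An interval of $\mathcal S$ inside $Q$ belongs either to $\mathcal S_P$ or to $\mathcal S_{P'}$ with $P'\in\mathcal P$, $P'\subset Q$.
The total length of such intervals is therefore at most $9\Lambda(|Q|+2|Q|)$.
\end{proof}

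\subsection{An application to weighted averages}
Let $K=[w]_{A_p}^{1/p}<\infty$ and $u=w^{\frac1{2p}}$. To each interval we attach the norms
$$\rho_I(a)=\Big(\frac1{|I|}\int_I|uau|_p^p\Big)^{1/p},\qquad \nu_I(b)=\Big(\frac1{|I|}\int_I|u^{-1}bu^{-1}|_q^q\Big)^{1/q}.$$
The next lemma estimates both terms of (\ref{dom}). The choice of $Y_I$ is that of Lewis~\cite{Le}, and the use of scalar reverse H\"older inequalities is familiar from \cite{G,IM}.

\begin{lemma}\label{local}
There are positive definite matrices $Y_I$ and an exponent $1<r<p$ with $\big((p/r)'\big)^{p/r}\lesssim K^q$ such that the following holds. If $f\ge0$ and $h=|ufu|_p$, then for all $I$,
$$\rho_I(f_I)\le2K\,(h^r)_I^{1/r},\qquad \tr(Y_If_I)\,\rho_I(Y_I^{-1})\le2Kd\,(h^r)_I^{1/r}.$$
\end{lemma}

\begin{proof}
Let $a\ge0$. Choose $g\ge0$ supported in $I$ with $\|g\|_{q,w'}=|I|^{1/q}$ and $\tau(ag)=|I|\rho_I(a)$. Since $A_I$ has norm at most $K$ on $L_q(w')$, we have $\nu_I(g_I)\le K$. Hence
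\begin{equation}\label{rho}
\rho_I(a)\le K\sup\{\tr(ab):\ b\ge0,\ \nu_I(b)\le1\}.
\end{equation}

Let $Y_I$ maximize the determinant on $\{b\ge0:\nu_I(b)\le1\}$. For $b\ge0$ and $t>0$ we have $\det(Y_I+tb)\le(1+t\nu_I(b))^d\det Y_I$. Differentiating at $t=0$ gives
$\tr(Y_I^{-1}b)\le d\,\nu_I(b)$. So, by (\ref{rho}),
\begin{equation}\label{lewis}
\rho_I(Y_I^{-1})\le Kd.
\end{equation}

Now fix $b\ge0$, $b\ne0$, and let $\omega=|u^{-1}bu^{-1}|_q^q$. Testing the averaging operators on scalar multiples of $b$, we see that $\omega$ is a scalar weight with $[\omega]_{A_q}\le K^q$.
By the sharp reverse H\"older inequality \cite[Theorem 2.3]{HP},
$$(\omega^{1+\delta})_I^{1/(1+\delta)}\le2\omega_I,\qquad \delta=cK^{-q},$$
where $0<c\le1$ is an absolute constant. Let $r$ be the exponent conjugate to $q(1+\delta)$. By H\"older's inequality,
$$\tr(bf_I)\le(\omega^{1/q}h)_I\le2\nu_I(b)(h^r)_I^{1/r}.$$
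Together with (\ref{rho}) and (\ref{lewis}), this proves both estimates. Finally, $p/r=1+\eta$ with $\eta=(p-1)\delta/(1+\delta)$, and therefore
$\big((p/r)'\big)^{p/r}\le{\rm e}(1+1/\eta)\lesssim K^q$.
\end{proof}

\section{Proof of Theorem \ref{main}}
We shall use three elementary facts. First, by weak compactness, it is enough to find majorants of finite subfamilies with a uniform bound.
Second, $t^{1/p}$ is operator monotone, so a countable family of positive functions $a_j$ has the majorant $F=(\sum_ja_j^p)^{1/p}$, for which
\begin{equation}\label{lp}
\|F\|_p^p=\sum_j\|a_j\|_p^p.
\end{equation}
Conjugating by $w^{\frac1{2p}}$, we get a majorant with the same property in $L_p(w)$. Third, for $a\ge0$, arbitrary matrices $c_j$ and $\lambda_j>0$,
\begin{equation}\label{cs}
\Big(\sum_j\lambda_jc_j\Big)a\Big(\sum_j\lambda_jc_j\Big)^*\le\Big(\sum_j\lambda_j\Big)\sum_j\lambda_jc_jac_j^*.
\end{equation}

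\subsection{Proof of Theorem \ref{main}, part (i)}
There are three dyadic grids such that every interval $I$ lies in an interval $Q$ from one of them with $|Q|\le6|I|$. Then $A_If\le6A_Qf$ for $f\ge0$. A finite family from one grid lies in
finitely many disjoint dyadic intervals. It is therefore enough to fix $Q_0$, assume that $f\ge0$ is supported in $Q_0$, and find a majorant of $\{A_Qf\}_{Q\in\mathscr D(Q_0)}$.

Apply Lemma \ref{sparse} with the matrices $Y_Q$ from Lemma \ref{local}. Let $F_1$ and $F_2$ be the majorants given by the weighted form of (\ref{lp}) for the families
$$\{f_S\chi_S\}_{S\in\mathcal S}\qquad\text{and}\qquad\{\tr(Y_Pf_P)Y_P^{-1}\chi_P\}_{P\in\mathcal P}.$$
By (\ref{dom}), $F=2F_1+F_2/\Lambda$ is a majorant of $\{A_Qf\}$. Lemma \ref{local} and the scalar Carleson embedding theorem give
\begin{align*}
\|F_1\|_{p,w}^p&=\sum_{S\in\mathcal S}|S|\rho_S(f_S)^p\lesssim K^p\sum_{S\in\mathcal S}|S|(h^r)_S^{p/r}\\
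&\lesssim K^p\Lambda\big((p/r)'\big)^{p/r}\int h^p\lesssim\Lambda K^{p+q}\|f\|_{p,w}^p.
\end{align*}
In the same way, $\|F_2\|_{p,w}^p\lesssim d^pK^{p+q}\|f\|_{p,w}^p$. Since $p+q=pq$,
$$\|F\|_{p,w}\lesssim\Big(\Lambda^{1/p}+\frac d\Lambda\Big)K^q\|f\|_{p,w}.$$
It remains to take $\Lambda=d^{p/(p+1)}$ and to note that $K^q=[w]_{A_p}^{1/(p-1)}$. \qed

\subsection{The weights}\label{weights}
Fix $0<\e\le1/4$ and an integer $N\ge1$, and set
$$L=2^N,\qquad m=2^{\lceil N/p\rceil},\qquad \beta=\frac{1-2\e}p.$$
Our weights act on $\C^L\otimes\C^m$. We write its vectors as $\xi=\sum_te_t\otimes\xi_t$.

The intervals $[jm^{-n},(j+1)m^{-n})$, $j\in\mathbb Z$, are said to be of generation $n$. For $1\le t\le L$ and a.e. $x$, define the reflected $m$-adic digits
$$i_t(x)=\big\lceil m\operatorname{dist}(m^{t-1}x,2\mathbb Z)\big\rceil\in\{1,\dots,m\}.$$
On consecutive intervals of generation $t$, the function $i_t$ runs periodically through the values $1,2,\dots,m,m,\dots,2,1$. This has two consequences.
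\begin{enumerate}
\item[(D1)] On an interval of generation $n\ge0$, the digits $i_t$ with $t\le n$ are constant, and those with $t>n$ are independent and uniformly distributed.
\item[(D2)] The digit $i_t$ jumps only at points of $m^{-t}\mathbb Z\setminus m^{1-t}\mathbb Z$. Hence, on any interval of length at most $m^{-k}$, at most one of the digits $i_t$ with $t\le k$ is non-constant.
\end{enumerate}

Let $\mathcal J$ be the set of dyadic blocks $\{j2^n+1,\dots,(j+1)2^n\}\subset\{1,\dots,L\}$, and let $\{\delta_J\}$ be the standard basis of $\ell^2(\mathcal J)$. Define $Z:\C^L\to\ell^2(\mathcal J)$ by
$$Zy=\sum_{J\in\mathcal J}|J|^{-\e}\Big(\sum_{t\in J}y_t\Big)\delta_J.$$
The vectors $Ze_t$ are a dyadic analogue of Babenko's conditional basis of a Hilbert space. Summing over the block lengths, we get
\begin{equation}\label{Z}
|Ze_t|^2\lesssim\e^{-1},\qquad\|Z\|^2\lesssim L^{1-2\e}.
\end{equation}

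Let $v_i=e_i-\frac1m(1,\dots,1)\in\C^m$. Then $|v_i|^2=1-\frac1m$, $\sum_iv_i=0$ and $\sum_iv_iv_i^*\le1$. Define a contraction $U(x):\C^L\otimes\C^m\to\C^L$ and a diagonal matrix $D(x)$ by
$$U(x)\xi=\sum_t\ip{\xi_t}{v_{i_t(x)}}e_t,\qquad D(x)(e_t\otimes e_i)=\Big(\frac{1+|i-i_t(x)|}m\Big)^\beta e_t\otimes e_i.$$
Note that $m^{-\beta}\le D\le1$. Finally, set
$$\Gamma=m^{-\beta/2}ZU,\qquad V=D+\Gamma^*\Gamma,\qquad w=V^{-p}.$$
Then $w$ is a periodic step function, and
$$\|f\|_{p,w}=\|V^{-1/2}fV^{-1/2}\|_p,\qquad\|g\|_{q,w'}=\|V^{1/2}gV^{1/2}\|_q.$$

\begin{lemma}\label{lower} We have $\M_p(w)\gtrsim L^{\frac1p-2\e}$.
\end{lemma}

\begin{proof}
Let $y(x)=\sum_te_t\otimes v_{i_t(x)}$ and $f=yy^*\chi_{[0,1)}$. Keeping only the largest block in the definition of $Z$, we have for every $\xi$,
$$|\ip\xi y|^2=\Big|\sum_t(U\xi)_t\Big|^2\le L^{2\e}|ZU\xi|^2\le L^{2\e}m^\beta\ip{V\xi}\xi.$$
Thus $|V^{-1/2}y|^2\le L^{2\e}m^\beta$, and so $\|f\|_{p,w}\le L^{2\e}m^\beta$.

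Let $F$ be a majorant of $\{A_If\}$ and let $x\in[0,1)$. For odd $t$ set
$$\xi^t=e_t\otimes v_{i_t(x)}-e_{t+1}\otimes v_{i_{t+1}(x)}.$$
If $I$ is the interval of generation $t$ containing $x$, then $y_I=\sum_{s\le t}e_s\otimes v_{i_s(x)}$ by (D1). Hence, for a.e. $x$,
$$\ip{F(x)\xi^t}{\xi^t}\ge\ip{f_I\xi^t}{\xi^t}\ge|\ip{y_I}{\xi^t}|^2=(1-\tfrac1m)^2\ge\tfrac14.$$
Since $\{t,t+1\}\in\mathcal J$, we have $ZU(x)\xi^t=(1-\frac1m)(\delta_{\{t\}}-\delta_{\{t+1\}})$. It follows that the $L/2$ vectors $V(x)^{1/2}\xi^t$ are orthogonal, and that
$$|V(x)^{1/2}\xi^t|^2\le2(m^{-\beta}+m^{-1})+2m^{-\beta}\le6m^{-\beta}.$$
So, in a suitable orthonormal basis, the matrix $V^{-1/2}FV^{-1/2}$ at the point $x$ has $L/2$ diagonal entries that are at least $m^\beta/24$.
Therefore $\|F\|_{p,w}\ge(L/2)^{1/p}m^\beta/24$.
\end{proof}

\subsection{Two auxiliary maximal inequalities}
To estimate $\M_q(w')$ we need the following unweighted results. All constants are independent of the size of the matrices.

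\begin{prop}\label{known} Let $1<r<\infty$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item {\rm(\cite{J}, \cite[Section 2]{JX})} The norm of a finite positive family $(a_j)$ in $L_r(\ell_\infty)$ is the least $L_r$ norm of its majorants, and it equals
$$\sup\Big\{\sum_j\tau(a_jg_j):\ g_j\ge0,\ \Big\|\sum_jg_j\Big\|_{r'}\le1\Big\}.$$
The norm of an arbitrary family is invariant under left and right multiplication by fixed unitary-valued functions. The spaces $L_r(\ell_\infty)$, together with
$L_\infty(\ell_\infty)=\ell_\infty(L_\infty)$, form a complex interpolation scale.
\item {\rm(\cite{J})} Let $\mathcal E_n$ be trace preserving conditional expectations onto increasing subalgebras. If $a,a_n\ge0$, then $\{\mathcal E_na\}$ has a majorant of norm at most $c_r\|a\|_r$, and
$\|\sum_n\mathcal E_na_n\|_r\le c_r\|\sum_na_n\|_r$.
\item {\rm(\cite{M,JX})} We have $\|(A_If)_I\|_{L_r(\ell_\infty)}\le c\,(r')^2\|f\|_r$ with an absolute constant $c$.
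\end{enumerate}
\end{prop}

Our first lemma deals with the diagonal part of $V$.

\begin{lemma}\label{diag} For $g\ge0$, the family $\{A_Ig\}_I$ has a majorant $G$ with
$$\|D^{1/2}GD^{1/2}\|_q\lesssim\e^{-2}\|D^{1/2}gD^{1/2}\|_q.$$
\end{lemma}

\begin{proof}
Let $\sigma=p/(1-\e)$ and $\alpha=\beta\sigma\le1-\e$. We claim that
\begin{equation}\label{a1}
(D^{-\sigma})_I\lesssim\e^{-1}D(x)^{-\sigma}\qquad\text{for a.e. }x\in I.
\end{equation}
Up to a constant factor, a diagonal entry of $D^{-\sigma}$ has the form $\omega=(1+|i-i_t|)^{-\alpha}$. Suppose that $i_t$ takes $n$ values on $I$. By the periodic pattern of $i_t$,
these values are consecutive, and each is taken on a set of measure at most $4|I|/n$. If $1+|i-i_t(x)|\ge2n$, then $\omega\le2\omega(x)$ on $I$. Otherwise,
$$\omega_I\le\frac8n\sum_{l=1}^nl^{-\alpha}\le\frac{8n^{-\alpha}}{1-\alpha}\le\frac{16}\e\,\omega(x).$$
This proves (\ref{a1}).

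For a finite set of intervals, consider the analytic family of operators
$$T_z\varphi=\big(D^{z/2}A_I(D^{-z/2}\varphi D^{-z/2})D^{z/2}\big)_I.$$
Imaginary powers of $D$ are unitary. Let $r=1+\e q/p$. If $\operatorname{Re}z=0$, then $T_z$ maps $L_r$ to $L_r(\ell_\infty)$ with norm $\lesssim\e^{-2}$, by Proposition \ref{known}(iii).
The components of $T_\sigma$ are positive maps, so their norms on $L_\infty$ are attained at the identity. Hence, by (\ref{a1}), $T_z$ maps $L_\infty$ to $L_\infty(\ell_\infty)$ with norm $\lesssim\e^{-1}$ if $\operatorname{Re}z=\sigma$.
Since $\frac1q=(1-\frac1\sigma)\frac1r$, Stein interpolation shows that $T_1$ maps $L_q$ to $L_q(\ell_\infty)$ with norm $\lesssim\e^{-2}$. Apply this to $\varphi=D^{1/2}gD^{1/2}$.
\end{proof}

The second lemma deals with partial sums in the basis $\{Ze_t\}$. For $E\subset\mathbb Z$, let $\Pi_E$ be the coordinate projection in $\C^L$ corresponding to $E\cap\{1,\dots,L\}$. We use the
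abbreviations $\Pi_t=\Pi_{\{t\}}$ and $\Pi_{\le k}=\Pi_{\{t:\,t\le k\}}$.

\begin{lemma}\label{nest} There are operators $B_k$, $k\in\mathbb Z$, on $\ell^2(\mathcal J)$ such that $Z\Pi_{\le k}=B_kZ$ and, for every $\Psi\ge0$ in $L_q$, the family $\{B_k\Psi B_k^*\}_k$ has a majorant
of norm $\lesssim\e^{-2}\|\Psi\|_q$.
\end{lemma}

\begin{proof}
Take $B_k=0$ for $k<0$ and $B_k=1$ for $k\ge L$. Let $0\le k<L$. Write $J^{(s)}$ for the $s$-th dyadic ancestor of $J$. If $J$ is the left half of its parent, write $J^+$ for the right half.
The maximal dyadic blocks in $\{1,\dots,k\}$ are exactly the left halves $J$ with $k+1\in J^+$. Set
$$R_{k,0}=\sum_{J\subset\{1,\dots,k\}}\delta_J\delta_J^*,\qquad R_{k,s}=\sum_{J:\,k+1\in J^+}\delta_{J^{(s)}}\delta_J^*\quad(s\ge1),$$
omitting the terms for which $J^{(s)}$ does not exist. If a block is not contained in $\{1,\dots,k\}$, then its intersection with this set is the union of the maximal blocks inside it. Hence
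$B_k=\sum_{s\ge0}2^{-\e s}R_{k,s}$ satisfies $Z\Pi_{\le k}=B_kZ$. By (\ref{cs}), it suffices to find, for each $s$, a majorant of $\{R_{k,s}\Psi R_{k,s}^*\}_k$ of norm $\lesssim\|\Psi\|_q$.

Let $s=0$. The projections $R_{k,0}$ increase with $k$, so the maps
$$\Psi\mapsto R_{k,0}\Psi R_{k,0}+\sum_{J\not\subset\{1,\dots,k\}}\ip{\Psi\delta_J}{\delta_J}\,\delta_J\delta_J^*$$
are conditional expectations onto increasing subalgebras. Proposition \ref{known}(ii) gives the majorant.

Let $s\ge1$. By Proposition \ref{known}(i), we have to show that for $g_k\ge0$,
\begin{equation}\label{dual}
\Big\|\sum_kR_{k,s}^*g_kR_{k,s}\Big\|_p\lesssim\Big\|\sum_kg_k\Big\|_p.
\end{equation}
Consider the block rows $X=(g_k^{1/2})_{0\le k<L}$ and $Y=(R_{k,s}^*g_k^{1/2})_{0\le k<L}$. The two sides of (\ref{dual}) are $\|YY^*\|_p=\|Y^*Y\|_p$ and $\|XX^*\|_p=\|X^*X\|_p$.
Let $\Theta_J$ be the projection onto the block columns $k$ with $k+1\in J$. The maps $\mathcal E_na=\sum_{|J|=2^n}\Theta_Ja\Theta_J$ are conditional expectations onto increasing subalgebras. Since
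$$R_{k,s}R_{l,s}^*=\sum_{J:\ k+1,\,l+1\in J^+}\delta_{J^{(s)}}\delta_{J^{(s)}}^*,$$
we have
$$Y^*Y=\sum_J\Theta_{J^+}X^*\delta_{J^{(s)}}\delta_{J^{(s)}}^*X\Theta_{J^+}\le\sum_n\mathcal E_na_n,\qquad a_n=\sum_{|J|=2^{n+s}}X^*\delta_J\delta_J^*X.$$
As $\sum_na_n\le X^*X$, (\ref{dual}) follows from Proposition \ref{known}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{main}, part (ii)}
We first show that the weight of Section \ref{weights} satisfies
\begin{equation}\label{goal}
\M_q(w')\lesssim\e^{-6}.
\end{equation}
Let $g\ge0$ and $\|V^{1/2}gV^{1/2}\|_q=1$. The operators $D^{1/2}V^{-1/2}$ and $\Gamma V^{-1/2}$ are contractions. Hence
$$\varphi=D^{1/2}gD^{1/2}\qquad\text{and}\qquad\psi=\Gamma g\Gamma^*$$
have $L_q$ norm at most $1$. Write $V^{1/2}=(V^{-1/2}D^{1/2})D^{1/2}+(V^{-1/2}\Gamma^*)\Gamma$. By (\ref{cs}), it is enough to find $L_q$ majorants of the two families
$$\{D^{1/2}(A_Ig)D^{1/2}\}_I\qquad\text{and}\qquad\{\Gamma(A_Ig)\Gamma^*\}_I.$$
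Let $G$ be given by Lemma \ref{diag}. Then $D^{1/2}GD^{1/2}$ is a majorant of the first family, of norm $\lesssim\e^{-2}$.

We turn to the second family. Let $m^{-k-1}<|I|\le m^{-k}$, $k\in\mathbb Z$. The set of $t\in\{1,\dots,L\}$ with $t\ge k+2$ is a disjoint union of a family $\mathcal J_k$ of at most $N$ dyadic blocks.
By (D2), there is at most one $s\le k$ for which $i_s$ is non-constant on $I$. So for a.e. $x,y\in I$,
$$U(x)=\Pi_{\le k}U(y)+\Pi_sU(x)-\Pi_sU(y)+\Pi_{k+1}U(x)+\sum_{J\in\mathcal J_k}\Pi_JU(x),$$
where the two terms with $s$ are omitted if there is no such $s$. Substitute this in $\Gamma(x)g(y)\Gamma(x)^*$, apply (\ref{cs}) to the five terms, and average over $y\in I$.
We obtain contributions of three kinds.

\vskip 2mm
\emph{The digits that are constant on $I$.} The term $\Pi_{\le k}U(y)$ contributes $B_k\psi_IB_k^*$. This is at most $B_k\Psi(x)B_k^*$, where $\Psi$ is the majorant of $\{A_I\psi\}$ from Proposition \ref{known}(iii).
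By Lemma \ref{nest}, these contributions have a majorant of norm $\lesssim\e^{-2}$.

\vskip 2mm
\emph{Single digits.} The next three terms have the form $\pm\Pi_tU(z)$ with $z\in\{x,y\}$. Let $h_t(y)$ be the operator norm of the $t$-th diagonal $m\times m$ block of $\varphi(y)$.
Then $\sum_th_t^q\le|\varphi|_q^q$. Since $D\ge m^{-\beta}$,
$$m^{-\beta}Z\Pi_tU(z)g(y)U(z)^*\Pi_tZ^*\le h_t(y)\,(Ze_t)(Ze_t)^*.$$
The average over $y\in I$ is at most $Mh_t(x)(Ze_t)(Ze_t)^*$, where $M$ is the scalar maximal operator. By (\ref{lp}) and (\ref{Z}), these $L$ functions have a majorant of norm
$$\lesssim\e^{-1}\Big(\sum_t\|Mh_t\|_q^q\Big)^{1/q}\lesssim\e^{-1}.$$

\vskip 2mm
\emph{The digits that oscillate on $I$.} For $J\in\mathcal J$, let $\mathbb E_J$ denote averaging over the intervals of generation $\min J-1$, and set
$$H_J=m^{-\beta}Z\Pi_JU(\mathbb E_JG)U^*\Pi_JZ^*.$$
If $J\in\mathcal J_k$, then the intervals of this generation are shorter than $I$. Let $\hat I$ be the union of those that meet $I$. Then $g_I\le3g_{\hat I}\le3G$ on $\hat I$, and hence $g_I\le3\mathbb E_JG$ on $I$.
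By (\ref{cs}), the last term therefore contributes at most
\begin{equation}\label{future}
3N\sum_{J\in\mathcal J_k}H_J(x).
\end{equation}

In the definition of $H_J$ we may replace $G$ by its compression $G^J=(\Pi_J\otimes1)G(\Pi_J\otimes1)$. We claim that
\begin{equation}\label{HJ}
\|H_J\|_q\lesssim\e^{-1}L^{-\frac{2\e}{pq}}\|D^{1/2}G^JD^{1/2}\|_q.
\end{equation}
By (D1), the diagonal entries of $\mathbb E_J(D^{-p})$ with $t\in J$ are at most
$$\frac2m\sum_{l=1}^m\Big(\frac lm\Big)^{2\e-1}\le\frac1\e.$$
Let $a\ge0$ satisfy $a=\mathbb E_Ja=a^J$. By the Araki--Lieb--Thirring inequality \cite{A},
$$\|D^{-1/2}aD^{-1/2}\|_p^p\le\tau(D^{-p}a^p)\le\e^{-1}\|a\|_p^p.$$
By duality, this gives
\begin{equation}\label{in}
\|\mathbb E_JG^J\|_q\le\e^{-1/p}\|D^{1/2}G^JD^{1/2}\|_q.
\end{equation}

Next, fix an interval $Q$ of generation $\min J-1$, with the normalized measure. Consider the positive map $a\mapsto Z\Pi_JUaU^*\Pi_JZ^*$ from matrices to matrix functions on $Q$.
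Its norm at the exponent $\infty$ is at most $\|Z\|^2\lesssim L^{1-2\e}$. Its norm at the exponent $1$ is the operator norm of the value of its adjoint at the identity. By (D1), the properties of $v_i$ and (\ref{Z}), this value is
$$\big(U^*\Pi_JZ^*Z\Pi_JU\big)_Q=\sum_{t\in J}|Ze_t|^2\,e_te_t^*\otimes\frac1m\sum_iv_iv_i^*\lesssim\frac1{\e m}.$$
Interpolating and summing over $Q$, we get
$$\|H_J\|_q\lesssim m^{-\beta}L^{\frac{1-2\e}p}(\e m)^{-\frac1q}\|\mathbb E_JG^J\|_q.$$
Since $\beta+\frac1q=1-\frac{2\e}p$ and $m\ge L^{1/p}$, this estimate and (\ref{in}) imply (\ref{HJ}).

For each of the $N+1$ block lengths, the sum of $\|D^{1/2}G^JD^{1/2}\|_q^q$ over the blocks of that length is at most $\|D^{1/2}GD^{1/2}\|_q^q$. So, by (\ref{lp}) and (\ref{HJ}), the family $\{H_J\}_{J\in\mathcal J}$
has a majorant $H$ with
$$\|H\|_q\lesssim N\e^{-3}2^{-\frac{2\e N}{pq}}.$$
The expression (\ref{future}) is at most $3N^2H(x)$, and $N^32^{-\frac{2\e N}{pq}}\lesssim\e^{-3}$. This proves (\ref{goal}).

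\vskip 2mm
Finally, let $d$ be given. If $d<4$, take $w=1$. Otherwise, take the largest $N$ with $Lm\le d$. Since $m\le2L^{1/p}$, we have $d^{p/(p+1)}\lesssim L\le d$. Extend $w$ to $\C^d$ by the identity.
By (\ref{cs}), a positive function is at most twice the sum of its two diagonal blocks, so (\ref{goal}) is preserved, in view of Proposition \ref{known}(iii).
The bound of Lemma \ref{lower} is preserved by compression. Thus
$$\M_p(w)\gtrsim L^{\frac1p-2\e}\gtrsim d^{\frac1{p+1}-2\e},$$
while $[w]_{A_p}^{1/p}=[w']_{A_q}^{1/q}\le4\M_q(w')\lesssim\e^{-6}$. \qed

\section{Complements}
\subsection{Martingales in a finite von Neumann algebra}
The same weights show that the duality of weighted maximal inequalities is a real restriction, even for the dyadic filtration.

\begin{cor}
For every $1<p<\infty$ there are a von Neumann algebra with a finite trace, an increasing sequence of trace preserving conditional expectations $\mathcal E_n$, and a weight $w$ with $w,w'\in L_1$, with the following properties.
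The operators $\mathcal E_n$ are uniformly bounded on $L_p(w)$, and Doob's maximal inequality holds in $L_{p'}(w')$, but it fails in $L_p(w)$.
\end{cor}

\begin{proof}
Fix $\e=\frac1{4p}$, and let $w_N$ be the weights of Section \ref{weights}, restricted to $[0,1)$. Take the direct sum over $N$ of the corresponding algebras of bounded matrix functions on $[0,1)$, with the dyadic conditional
expectations and with $w=\bigoplus_Nw_N$. Multiply the traces of the summands by positive constants so small that $1$, $w$ and $w'$ are integrable.

Majorants can be chosen separately in each summand. Hence (\ref{goal}) gives Doob's inequality in $L_{p'}(w')$, and the uniform boundedness of $\mathcal E_n$ on $L_p(w)$ follows by duality.
The proof of Lemma \ref{lower} uses only dyadic subintervals of $[0,1)$, because $m$ is a power of $2$. So the constant in Doob's inequality in $L_p(w_N)$ is $\gtrsim2^{N/(2p)}$, which is unbounded.
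\end{proof}

\subsection{On the logarithmic factors}
Corollary \ref{cor} shows that
$$\lim_{d\to\infty}\frac{\log\mathcal W_{p,d}}{\log d}=\frac1{p+1},\qquad\lim_{d\to\infty}\frac{\log\kappa_{p,d}}{\log d}=\frac{p-1}{2p-1}.$$
It determines these constants only up to powers of $\log d$. We have made no attempt to optimize the power $\e^{-6}$ in Theorem \ref{main}(ii), and we do not know whether
$d^{-1/(p+1)}\mathcal W_{p,d}$ tends to zero.

\end{document}
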